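\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\IA}{{\mathbb A}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IL}{{\mathbb L}}
\newcommand{\cF}{\mathcal F}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\loja}{\L ojasiewicz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{nota}{Notation}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Convergence of cooled SDEs]{Convergence of cooled stochastic differential equations: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dereich and Kassing proved that bounded paths of $dX_t=\alpha_t\,dt+\beta_t\,dW_t$ converge almost surely if the drift is gradient-like for a $C^2$ \loja\ function and $|\beta_t|=O(t^{-\gamma})$ with $\gamma>1$. We give a short proof of this theorem. It consists of a covering argument and one application of It\^o's formula, to a desingularising function that is smoothed at the current noise level. No moment estimates are needed, and the limiting value of the Lyapunov function does not have to be identified. The same proof allows any non-increasing integrable function in place of $t^{-\gamma}$.
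\end{abstract}

\maketitle

\section{Introduction}

We work on a filtered probability space $(\Omega,(\cF_t)_{t\ge0},\cF,\P)$ under the usual conditions and study an $\R^d$-valued It\^o process
\begin{equation}\label{eq:SDE}
X_t=X_0+\int_0^t\alpha_s\,ds+\int_0^t\beta_s\,dW_s,\qquad t\ge0.
\end{equation}
Here
\begin{itemize}
\item $(W_t)_{t\ge0}$ is a standard $(\cF_t)_{t\ge0}$-Brownian motion in $\R^{d'}$, and
\item the drift $(\alpha_t)_{t\ge0}$ and the diffusivity $(\beta_t)_{t\ge0}$ are progressive, take values in $\R^d$ and $\R^{d\times d'}$, and are such that the integrals exist.
\end{itemize}
Fix a $C^2$-function $F:\R^d\to\R$ with gradient $f$ and Hessian $H$. As in \cite{DK22}, we consider the event
\begin{align*}
\IC:=\Bigl\{&\liminf_{t\to\infty}\frac{\langle f(X_t),-\alpha_t\rangle}{|f(X_t)|^2}>0,\quad \liminf_{t\to\infty}\frac{|f(X_t)|}{|\alpha_t|}>0,\\
&\int_0^\infty|\beta_s|_F^2\,ds<\infty,\quad \limsup_{t\to\infty}|\beta_t|<\infty\Bigr\}
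\end{align*}
(with $\frac00:=\infty$), on which $F$ serves as a Lyapunov function, and the event
$$
\IL:=\Bigl\{\limsup_{t\to\infty}|X_t|<\infty\Bigr\}
$$
that the path is bounded. The question is whether $(X_t)_{t\ge0}$ has a limit on $\IC\cap\IL$.

Some assumption on $F$ is needed even when there is no noise, since a bounded gradient curve of a smooth function can spiral forever, see \cite{AMA05}. \loja\ \cite{Loj63,Loj84} excluded this for analytic functions by showing that they have the following property.

\begin{defi}\label{def:loja}
The function $F$ is a \emph{\loja\ function} if each critical point $x$ admits a neighbourhood $U_x$ and constants $L>0$ and $\theta\in[\frac12,1)$ such that
\begin{equation}\label{eq:loja}
|f(y)|\ge L\,|F(y)-F(x)|^\theta\qquad\text{for all }y\in U_x.
\end{equation}
\end{defi}

The purpose of this note is to give a short proof of the next theorem. For $\sigma_t=(t+1)^{-\gamma}$ with $\gamma>1$ it is the main result of Dereich and Kassing \cite[Theorem~1.6]{DK22}.

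\begin{theorem}\label{thm:main}
Let $F$ be a \loja\ function and let $(\sigma_t)_{t\ge0}$ be a positive, non-increasing $C^1$-function with $\int_0^\infty\sigma_t\,dt<\infty$. Almost surely on
$$
\IC\cap\IL\cap\Bigl\{\limsup_{t\to\infty}\frac{|\beta_t|}{\sigma_t}<\infty\Bigr\},
$$
the limit $X_\infty:=\lim_{t\to\infty}X_t$ exists and satisfies $f(X_\infty)=0$.
\end{theorem}

\begin{rem}
Integrability of $(\sigma_t)_{t\ge0}$ cannot be omitted: \cite[Section~4]{DK22} contains a divergent example with $\sigma_t=(t+1)^{-1}$. Theorem~\ref{thm:main} also covers rates between that example and the polynomial ones, such as $(t+2)^{-1}(\log(t+2))^{-p}$ with $p>1$.
\end{rem}

The proof in \cite{DK22} first establishes convergence of $F(X_t)$ and $f(X_t)$, which allows one to work near a single critical level. It then derives a decay rate for the expected excess over this level by a comparison argument, and converts the rate into a bound on the drift by a weighted Cauchy--Schwarz inequality. Paths that fall too far below the level, called lower dropouts, require separate martingale estimates. The companion paper \cite{DK24} treats stochastic gradient descent.

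In discrete time there is also a pathwise approach, due to Tadi\'c \cite{Tad15} and Bena\"im \cite{Ben16}. In the form given by Qiu, Ma, Li and Milzarek \cite{QMLM24}, one bounds the noise accumulated over time windows, derives an approximate descent inequality, proves convergence of the function values, and finally applies \eqref{eq:loja} while keeping track of the tail sums of the errors. The last step has a precursor in the work of Huang and Tak\'a\v{c} \cite{HT01} on gradient systems with decaying forcing. An approach through conditional expectations, which again starts from convergence of the function values, is developed in \cite{FRC23}.

Our proof needs none of these intermediate results and stays close to \loja's original argument. In the form used by Kurdyka \cite{Kur98}, see also \cite{BDLM10}, that argument runs as follows. Suppose that $q\circ F\le|f|^2$ for a function $q$ with $q^{-1/2}$ locally integrable. Along a bounded gradient curve $(x_t)_{t\ge0}$, the bounded quantity $\int_{F(x_t)}^b q(v)^{-1/2}\,dv$ then grows at rate at least $|f(x_t)|$, so the curve has finite length. This desingularising integral is too singular at the zeros of $q$ for It\^o's formula. We replace it by
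\begin{equation}\label{eq:V}
V(t,u):=\int_u^b\frac{dv}{\sqrt{q(v)+\sigma_t^2}},
\end{equation}
where $b$ is an upper bound for $F$ on the region under consideration. The time derivative of $V$ has a favourable sign. Of the two It\^o corrections, one is $O(\sigma_t)$ and the other is absorbed by the drift. Values of $F$ above and below a critical level are treated alike.

Smoothing a singular function before applying It\^o's formula is a classical device, familiar from the proof of Tanaka's formula. Making \eqref{eq:loja} uniform by compactness is also standard, see \cite[Lemma~6]{BST14} and, for several levels at once, \cite{DK24,FRC23}. What is new, to our knowledge, is the choice \eqref{eq:V}, which ties the smoothing to the noise level.

Apart from It\^o's formula we use one textbook fact \cite[Chapter~V, Proposition~1.8]{RY99}. If $M$ is a real continuous local martingale, then, almost surely,
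\begin{equation}\label{eq:mart}
\begin{aligned}
&\lim_{t\to\infty}M_t\text{ exists in }\R&&\text{on }\{\langle M\rangle_\infty<\infty\},\\
&\limsup_{t\to\infty}M_t=\infty&&\text{on }\{\langle M\rangle_\infty=\infty\}.
\end{aligned}
\end{equation}
In particular, almost every path of $M$ that is bounded from above has a finite limit.

Section~\ref{sec:proof} contains the complete proof of Theorem~\ref{thm:main}. Appendix~\ref{sec:KL}, which is not needed for it, extends the theorem to Kurdyka--\loja\ functions.

\begin{nota}
We write $|\cdot|$ for the Euclidean norm of a vector and for the operator norm of a matrix. The transpose of a matrix $A$ is $A^\dagger$ and its Frobenius norm is $|A|_F$. The quadratic variation of $M$ is $\langle M\rangle$.
\end{nota}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In Section~\ref{sec:q} we construct the function $q$. In Section~\ref{sec:ito} we apply It\^o's formula to $V(t,F(X_t))$ and find that $|f(X_t)|$ is integrable in time. Section~\ref{sec:end} deduces the theorem. Throughout, $F$ and $(\sigma_t)_{t\ge0}$ are as in Theorem~\ref{thm:main}.

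\subsection{A lower bound for the gradient on compact sets}\label{sec:q}

\begin{lemma}\label{lem:q}
Let $K\subset\R^d$ be compact and $\delta>0$. There is a $C^1$-function $q:\R\to[0,\infty)$ such that $q^{-1/2}$ is locally integrable and, for all $y\in K$,
$$
q(F(y))\le|f(y)|^2\qquad\text{and}\qquad|q'(F(y))|\le\delta.
$$
\end{lemma}

\begin{proof}
By continuity, an inequality of the form \eqref{eq:loja} also holds near every non-critical point. Shrink each $U_x$ so that $|F-F(x)|\le1$ on it. Then \eqref{eq:loja} remains true when $\theta$ is increased. Covering $K$ by finitely many $U_x$, we obtain $L>0$, $\theta\in(\frac12,1)$ and a finite set $\Lambda\subset\R$ such that every $y\in K$ satisfies $|f(y)|\ge L|F(y)-\ell|^\theta$ for some $\ell\in\Lambda$. For $c>0$ put
$$
q(u):=c\prod_{\ell\in\Lambda}|u-\ell|^{2\theta}.
$$
This function is $C^1$ because $2\theta>1$. Since the points of $\Lambda$ are distinct and $\theta<1$, the function $q^{-1/2}$ is locally integrable. For $y\in K$ and $u=F(y)$, one factor of the product is at most $L^{-2}|f(y)|^2$ and the others are bounded uniformly in $y$. Hence both inequalities hold once $c$ is small enough.
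\end{proof}

\subsection{Integrability of the gradient along the path}\label{sec:ito}

Write $f_t:=f(X_t)$. For $n\in\N$ let $\IA_n$ be the set of outcomes such that, for all $t\ge n$,
\begin{equation}\label{eq:An}
|X_t|\le n,\qquad\langle f_t,-\alpha_t\rangle\ge\frac{|f_t|^2}{n},\qquad|\alpha_t|\le n|f_t|,\qquad|\beta_t|_F\le n\sigma_t.
\end{equation}

\begin{prop}\label{prop:length}
Almost surely on $\IA_n$, one has $\int_n^\infty|f_t|\,dt<\infty$.
\end{prop}

\begin{proof}
Let $K:=\{x:|x|\le n\}$, $[a,b]:=F(K)$ and $h:=\max_K|H|$. Take $q$ from Lemma~\ref{lem:q} with $\delta=2n^{-3}$, define $V\in C^{1,2}([0,\infty)\times\R)$ by \eqref{eq:V}, and set
$$
G_t:=\sqrt{q(F(X_t))+\sigma_t^2}.
$$
At the point $(t,F(X_t))$ we have $\partial_uV=-1/G_t$ and $\partial_u^2V=q'(F(X_t))/(2G_t^3)$. It\^o's formula therefore gives
\begin{equation}\label{eq:ito}
dV(t,F(X_t))=D_t\,dt+dM_t,
\end{equation}
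where $M_t:=-\int_0^tG_s^{-1}\langle f_s,\beta_s\,dW_s\rangle$ is a continuous local martingale and
$$
D_t:=(\partial_tV)(t,F(X_t))+\frac{\langle f_t,-\alpha_t\rangle}{G_t}-\frac{\tr(\beta_t^\dagger H(X_t)\beta_t)}{2G_t}+\frac{q'(F(X_t))\,|\beta_t^\dagger f_t|^2}{4G_t^3}.
$$

From now on consider an outcome in $\IA_n$ and times $t\ge n$. The first term of $D_t$ is non-negative, because $F(X_t)\le b$ and $\sigma_t$ is non-increasing. By Lemma~\ref{lem:q},
$$
\sigma_t\le G_t\le|f_t|+\sigma_t.
$$
We estimate the other three terms by \eqref{eq:An}, and then use first the lower and then the upper bound on $G_t$:
\begin{align*}
D_t&\ge\frac{|f_t|^2}{nG_t}-\frac{hn^2\sigma_t^2}{2G_t}-\frac{\sigma_t^2|f_t|^2}{2nG_t^3}\\
&\ge\frac{|f_t|^2}{2nG_t}-\frac{hn^2}{2}\,\sigma_t
\ \ge\ \frac{|f_t|-\sigma_t}{2n}-\frac{hn^2}{2}\,\sigma_t.
\end{align*}
The last step uses $|f_t|^2/(|f_t|+\sigma_t)\ge|f_t|-\sigma_t$. On the other hand, $F(X_t)\in[a,b]$ implies $0\le V(t,F(X_t))\le\int_a^bq(v)^{-1/2}\,dv$. Integrating \eqref{eq:ito} over $[n,t]$, we obtain
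\begin{equation}\label{eq:key}
\frac1{2n}\int_n^t|f_s|\,ds+M_t-M_n\le\int_a^b\frac{dv}{\sqrt{q(v)}}+\Bigl(\frac1{2n}+\frac{hn^2}2\Bigr)\int_0^\infty\sigma_s\,ds.
\end{equation}
The right-hand side is a finite constant. Thus $M$ is bounded from above on $\IA_n$, and by \eqref{eq:mart} it has a finite limit almost surely on $\IA_n$. Letting $t\to\infty$ in \eqref{eq:key} proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}

The event in the theorem is contained in $\bigcup_{n\in\N}\IA_n$, so it suffices to argue on a fixed $\IA_n$. There, by \eqref{eq:An} and Proposition~\ref{prop:length}, almost surely
$$
\int_n^\infty|\alpha_t|\,dt\le n\int_n^\infty|f_t|\,dt<\infty
\quad\text{and}\quad
\int_n^\infty|\beta_t|_F^2\,dt\le n^2\sigma_0\int_0^\infty\sigma_t\,dt<\infty.
$$
The first bound shows that the drift integral in \eqref{eq:SDE} converges. The second, together with \eqref{eq:mart} applied to each coordinate, shows that the stochastic integral converges. Hence $X_\infty$ exists almost surely on $\IA_n$. Finally, $t\mapsto|f_t|$ is integrable and tends to $|f(X_\infty)|$, so $f(X_\infty)=0$.\qed

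\appendix

\section{Kurdyka--\L ojasiewicz functions}\label{sec:KL}

The inequality \eqref{eq:loja} entered the proof only through Lemma~\ref{lem:q}, and the lemma does not depend on the right-hand side being a power. Call the $C^2$-function $F$ a \emph{Kurdyka--\loja\ function} if each critical point $x$ admits a neighbourhood $U_x$ and a continuous non-decreasing function $m_x:(0,\infty)\to(0,\infty)$ with $\int_0^1ds/m_x(s)<\infty$ such that
\begin{equation}\label{eq:KL}
|f(y)|\ge m_x\bigl(|F(y)-F(x)|\bigr)\qquad\text{for all $y\in U_x$ with $F(y)\ne F(x)$.}
\end{equation}
This is the two-sided form of the inequality introduced in \cite{Kur98}, with $1/m_x$ the derivative of a concave desingularising function.

\begin{prop}
Lemma~\ref{lem:q}, and hence Theorem~\ref{thm:main}, holds for Kurdyka--\loja\ functions.
\end{prop}

\begin{proof}
Near a non-critical point, \eqref{eq:KL} holds with a constant function $m_x$. Cover $K$ by $U_{x_1},\dots,U_{x_k}$ and let $\Lambda:=\{F(x_1),\dots,F(x_k)\}$. Put $p(0):=0$ and
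$$
p(s):=\min\{m_{x_1}(s)^2,\dots,m_{x_k}(s)^2,s^{3/2}\},\qquad s>0.
$$
Then $p$ is continuous and non-decreasing, and $p^{-1/2}$ is integrable on $(0,1)$. Moreover, every $y\in K$ satisfies $|f(y)|^2\ge p(|F(y)-\ell|)$ for some $\ell\in\Lambda$. The average $g(u):=\int_0^1p(r|u|)\,dr$ satisfies, for $u\ne0$,
$$
\tfrac12\,p(|u|/2)\le g(u)\le p(|u|)\qquad\text{and}\qquad|g'(u)|=\frac{p(|u|)-g(u)}{|u|}\le|u|^{1/2}.
$$
So $g$ is $C^1$ on $\R$ and vanishes only at $0$, and $g^{-1/2}$ is locally integrable. As in the proof of Lemma~\ref{lem:q}, the function $q(u):=c\prod_{\ell\in\Lambda}g(u-\ell)$ has the required properties for small $c>0$.
\end{proof}

\end{document}
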